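\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Gr}{\operatorname{Gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Analytic triangulations of algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a singular algebraic set has a triangulation whose closed
simplices are real analytic, a question raised by Ohmoto and Shiota. The
answer depends on the birational geometry of a resolution. A complex
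projective variety with isolated singularities, of any dimension, has such
a triangulation if the strata of the exceptional divisor are rational.
Conversely, such a triangulation forces the connected components of that
divisor to be rationally chain connected, and restricts their mixed Hodge
structure. We obtain necessary and sufficient conditions for normal
complex projective surfaces and for all compact semialgebraic sets of
dimension two. We also prove that every projective threefold with isolated
log terminal singularities has an analytic triangulation.
\end{abstract}

\maketitle

\section{Introduction}

A compact semialgebraic set can be triangulated by simplices which are
analytic in their interiors \cite{L}. In this paper we ask when the
simplices can be made analytic up to their boundaries. We show that this
is a rationality problem for the exceptional divisors of a resolution of
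singularities.

We first fix the terminology. Simplices are closed and complexes are
finite. A map on a compact convex polytope is \emph{analytic} (resp.\
\emph{Nash}) if it extends to a real analytic (resp.\ real analytic and
semialgebraic) map on a neighborhood of the polytope in its affine span.
A \emph{triangulation} $(K,f)$ of $X$ consists of a simplicial complex $K$
and a homeomorphism $f:|K|\to X$. It is \emph{analytic} (resp.\
\emph{Nash}) if $f|_\sigma$ is so for every $\sigma\in K$. No condition is
put on the rank of $d(f|_\sigma)$. As in \cite{BCR}, the real or complex
points of a quasi-projective variety are regarded as a real algebraic
subset of a Euclidean space.

An irreducible real or complex variety is \emph{retract rational} if the
identity map of a dense Zariski open subset factors, by regular maps,
through a Zariski open subset of an affine space. Rational and stably
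rational varieties have this property. A complex projective set is
\emph{rationally chain connected} if any two of its points lie on a
connected finite union of rational curves in it; a point counts as such a
set. The \emph{strata} of a divisor $E=\bigcup E_i$ are the irreducible
components of the sets $E_I=\bigcap_{i\in I}E_i$, $I\ne\emptyset$.

\subsection{Analytic triangulation}
Ohmoto and Shiota \cite{OS} proved that a locally closed semialgebraic set
has a triangulation of class $C^1$ on closed simplices. They asked about
the classes $C^k$ for $2\le k\le\infty$ and $k=\omega$. After work of
Czapla and Paw\l ucki \cite{CP}, Paw\l ucki \cite{Pa} gave a positive
answer for every finite $k$. A semialgebraic $C^\infty$ map is Nash
\cite[\S8.1]{BCR}, so the two remaining cases of their question both ask
for a Nash triangulation (see Remark \ref{ambient}). Recently Fernando,
Ghiloni and Paw\l ucki \cite{FGP}, in their study of $C^\infty$
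triangulations of subanalytic sets of low dimension, found sets with no
analytic triangulation. One of them is an algebraic cone in $\R^3$. The
problem is therefore to decide which singular sets do have one. Our main
theorem is as follows.

\begin{thm}\label{main}
Let $X$ be a complex projective variety of dimension $n\ge2$ with isolated
singularities. Let $\pi:Y\to X$ be a projective resolution which is an
isomorphism over the smooth locus, such that
$E=\pi^{-1}(\Sing X)=\bigcup E_i$ is a simple normal crossing divisor.
\begin{enumerate}
\item If every stratum of $E$ is retract rational, then $X$ has a Nash
triangulation.
\item If $X$ has an analytic triangulation, then every connected component
of $E$ is rationally chain connected, and for every $q\ge1$ the complex of
alternating restrictions
\begin{equation}\label{forms}
0\to\bigoplus_i H^0(E_i,\Omega^q)\to
\bigoplus_{i<j}H^0(E_i\cap E_j,\Omega^q)\to\cdots
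\end{equation}
is exact.
\end{enumerate}
\end{thm}

In low dimension the two parts combine to give a criterion.

\begin{cor}\label{low}
In Theorem \ref{main}, suppose that $n=2$, or that $n=3$ and no $E_i$ is
birationally ruled over a curve of positive genus. Then the following are
equivalent: $X$ has a Nash triangulation; $X$ has an analytic
triangulation; all strata of $E$ are rational.
\end{cor}

Thus a normal projective surface has an analytic triangulation exactly
when all its exceptional curves are rational. By Neumann's theorem
\cite{Ne}, this can be read off from the oriented links of its singular
points. For threefolds we can also treat the isolated singularities of the
minimal model program, with no assumption on a resolution.

\begin{thm}\label{klt}
Every complex projective threefold with isolated Kawamata log terminal
(klt) singularities has a Nash triangulation. In particular, this holds
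for every projective threefold with terminal singularities.
\end{thm}

As in the panel beating of \cite{OS}, we improve a simplex by slowing down
its approach to the singular set. To reach analyticity, the speed has to
vanish in suitable \emph{complex} directions, where it cancels poles.
Rationality of the strata lets us arrange that the Taylor coefficients
have only poles as singularities. Eisenstein's theorem on algebraic power
series then lets us cancel all these poles at once. The obstructions come
from complexifying the simplices. The relation between rational curves in
exceptional divisors and maps from smooth germs is familiar from the Nash
problem on arcs; see Ishii--Koll\'ar \cite{IK} and
Lejeune-Jalabert--Reguera \cite{LR}.

A gap remains between the two parts of Theorem \ref{main} for $n\ge3$. For
instance, we do not decide whether the cone over every rationally
connected manifold has an analytic triangulation. Our existence results
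allow non-isolated singularities only in real dimension two.

\subsection{Semialgebraic surfaces}
In that dimension we obtain a complete answer. Let $X\subset\R^m$ be any
compact semialgebraic set of dimension two. Let $Z\subset\PP^m$ be the
union of the two-dimensional components of its Zariski closure, and let
$\pi:Y\to Z$ be a projective resolution defined over $\R$. Write $X^*$ for
the closure of the interior of $\pi^{-1}(X)\cap Y(\R)$ in $Y(\R)$. We call
an irreducible curve $C\subset Y$ \emph{visible} if $\pi(C)$ is a point
and $C\cap X^*$ is infinite.

\begin{thm}\label{surface}
The following are equivalent: $X$ has a Nash triangulation; $X$ has an
analytic triangulation; every visible curve has geometric genus zero.
\end{thm}

Section 2 collects the tools. Section 3 proves Theorem \ref{main}(1), its
real analogue, and Theorem \ref{klt}. Section 4 treats the obstructions
and some examples, and Section 5 proves Theorem \ref{surface}.

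\section{Preliminary}

\subsection{Eisenstein's theorem}
A function on a polytope $\sigma$ is \emph{regular} if it is a quotient of
polynomials whose denominator has no zero on $\sigma$. An analytic
function on $\sigma$ which is rational on a non-empty open subset is
regular. Indeed, write it as $a/b$ in lowest terms. At each point of
$\sigma$, $b$ divides $a$ in the analytic local ring. By faithful flatness
it does so in the algebraic local ring, so $b$ does not vanish there.

We need the following classical result (see \cite{Ro} for a discussion),
and recall its proof.

\begin{lem}[Eisenstein]\label{eisenstein}
Let $A$ be an integral domain of characteristic zero. If
$\phi=\sum\phi_ju^j\in\operatorname{Frac}(A)[[u]]$ is algebraic over
$A[u]$, there is $D\in A\setminus\{0\}$ such that $D^j\phi_j\in A$ for all
$j\ge1$.
\end{lem}

\begin{proof}
Take a polynomial $P(u,w)$ with $P(u,\phi)=0$ and $P_w(u,\phi)\ne0$, and
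let $e$ be the order of $P_w(u,\phi)$. Write $\phi=p+u^{e+1}\psi$, where
$p$ is a polynomial and $\psi(0)=0$. Then
\[
0=P(u,p)+u^{e+1}P_w(u,p)\psi+u^{2e+2}\psi^2R(u,\psi)
\]
for a polynomial $R$. Here $P_w(u,p)$ has order $e$, so $P(u,p)$ has order
at least $2e+2$. Divide by $u^{2e+1}$ and clear denominators. We get
$c\psi=uQ(u,\psi)$ with $c\in A\setminus\{0\}$ and $Q\in A[u,w]$. Hence
$\psi(cu)=uQ(cu,\psi(cu))$, and by recursion $\psi(cu)\in A[[u]]$. Let $D$
be $c$ times a common denominator of the coefficients of $p$.
\end{proof}

\subsection{Retractions}

\begin{lem}\label{retraction}
Let $W\subset\R^k$ be a nonsingular real algebraic set.
\begin{enumerate}
\item The nearest point retraction onto $W$ is Nash near $W$. Its partial
derivatives of all orders restrict to regular functions on $W$.
\item {\rm(Banecki \cite{Ba})} Suppose that the irreducible component of
$W$ through $p$ is retract rational. Then there are a Zariski open
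neighborhood $U$ of $p$ in $\R^k$ and a regular map $U\to W$ which is the
identity on $U\cap W$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of {\rm(1)}]
Let $h_1,\dots,h_c$ be polynomial equations for $W$ near a point, with
independent gradients. The point $p\in W$ nearest to $z$ is obtained by
applying the implicit function theorem to
$z=p+\sum\mu_i\nabla h_i(p)$, $h_i(p)=0$. Each derivative of the solution
$(p,\mu)$ is a polynomial in $(p,\mu)$ divided by a power of the Jacobian
determinant of this system. For $z\in W$ we have $(p,\mu)=(z,0)$.
\end{proof}

\subsection{Whitehead triangulations}
By a \emph{Whitehead triangulation} we mean a nondegenerate $C^\infty$
triangulation of a smooth manifold. We use three facts from
\cite[\S\S8--10]{Mu}.
\begin{itemize}
\item A closed manifold $N$ has a Whitehead triangulation $g:|L|\to N$.
\item A continuous map $|L|\to N$ which is smooth and sufficiently
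$C^1$-close to $g$ on each simplex is again a Whitehead triangulation.
The required closeness is unaffected by subdividing $L$.
\item There are arbitrarily fine subdivisions of $L$ on which the linear
interpolants of any simplexwise smooth function converge to it in $C^1$.
\end{itemize}
The following consequence is standard.

\begin{lem}\label{whitehead}
Let $N_1,\dots,N_r$ be closed smooth hypersurfaces in general position in
a closed manifold $N$. There is a Whitehead triangulation of $N$ in which
each $N_i$ is a subcomplex.
\end{lem}

\begin{proof}
Write $N_i$ as the transverse zero set of a section $s_i$ of a line bundle
with transition functions $\pm1$. For small $\eta>0$, the differentials of
those $s_j$ with $|s_j|\le2\eta$ are independent at every point. A
partition of unity gives vector fields $v_i$, twisted by the same signs as
$s_i$, with $ds_j(v_i)=\delta_{ij}$ on $\{|s_j|\le2\eta\}$.

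Take a Whitehead triangulation $g$ and subdivide so that the linear
interpolant $\bar s_i$ of $s_i\circ g$ is $C^1$-close to it. Put
$t_i=\bar s_i-s_i\circ g$. Let $g'(p)$ be the image of $g(p)$ under the
time one flow of $\sum t_i(p)v_i$. Then $g'$ is $C^1$-close to $g$, so it
is a Whitehead triangulation. Where $|s_j\circ g|\le\eta$ we have
$s_j\circ g'=\bar s_j$, and elsewhere neither side vanishes. Thus
$g'^{-1}(N_j)=\{\bar s_j=0\}$, which is a subcomplex of a subdivision.
\end{proof}

\section{Proof -- Analytic panel beating}

\subsection{A collapsing theorem}
All our existence results come from one statement about real algebraic
sets. Let $V\subset\R^k$ be a nonsingular real algebraic set, and let
$V_1,\dots,V_r$ be nonsingular algebraic hypersurfaces of $V$ in general
position. Put $V_I=\bigcap_{i\in I}V_i$ and $V_\emptyset=V$. Fix
$r_0\le r$ and put $V_0=V_1\cup\dots\cup V_{r_0}$. Let $\pi:V\to\R^m$ be
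a regular map. We assume the following.
\begin{itemize}
\item[(A)] The set $\pi(V_0)$ is finite. The irreducible components of
$V_I$ are retract rational whenever $I$ meets $\{1,\dots,r_0\}$.
\item[(B)] We have $\pi=\bar\pi\circ\kappa$, where $\kappa:V\to N$ is a
smooth map to a closed manifold and has a smooth section. Moreover
$V_i=\kappa^{-1}(N_i)$ for closed smooth hypersurfaces $N_1,\dots,N_r$ of
$N$ in general position.
\end{itemize}
Put $N_0=\kappa(V_0)$. Let $\widehat N$ be obtained from $N$ by collapsing
each of the sets $N_0\cap\bar\pi^{-1}(x)$, $x\in\pi(V_0)$, to a point. The
map $\bar\pi$ descends to $\widehat N$.

\begin{thm}\label{collapse}
There is a triangulation $h:|K|\to\widehat N$, in which the images of the
$N_i$ are subcomplexes, such that $\bar\pi\circ h$ is Nash on every
simplex.
\end{thm}

If $V$ is compact, (B) holds with $\kappa$ the identity. This gives the
real analogue of Theorem \ref{main}(1).

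\begin{cor}
Suppose that $V$ is compact and {\rm(A)} holds. If $\pi$ maps
$V\setminus V_0$ injectively into $\R^m\setminus\pi(V_0)$, then $\pi(V)$
has a Nash triangulation.
\end{cor}

\subsection{Panel beating at a vertex}
For $w\in\R^\ell$ put $|w|=\sum w_i$. Let $P$ be a union of faces of the
simplex $\Delta=\{w_i\ge0,\ |w|=1\}$, and let $cP$ be the cone over $P$
with vertex $0$.

\begin{lem}\label{beating}
Let $\phi:P\times[0,\frac12]\to\R^m$ be continuous, with $\phi(y,0)=x$
constant. Suppose that, for every simplex $\sigma$ of $P$, the map $\phi$
is Nash on $\sigma\times[0,\frac12]$ and all the coefficients
$\phi_j(y)=\frac1{j!}\partial_u^j\phi(y,0)$ are regular on $\sigma$. Then
there is a homogeneous polynomial $\lambda$ of positive degree, with
$0<\lambda<\frac12$ on $\Delta$, such that the map
\[
\psi(w)=\phi\bigl(w/|w|,\lambda(w)\bigr),\qquad\psi(0)=x,
\]
is Nash on every simplex of $cP$.
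\end{lem}

\begin{proof}
Fix $\sigma$, and let $\R^\sigma$ be the coordinate subspace which it
spans. The components of $\phi_j(w/|w|)$ are rational functions of degree
zero on $\R^\sigma$. In lowest terms their denominators are homogeneous
and have no zero on $\sigma$. Since $\phi$ is Nash, the components of
$\sum\phi_j(w/|w|)u^j$ are algebraic over $\R[w][u]$. By Lemma
\ref{eisenstein} there is a non-zero polynomial $D$ such that
$D^j\phi_j(w/|w|)$ is polynomial for all $j\ge1$.

Multiply together, with their multiplicities, those irreducible factors of
$D$ which are homogeneous and have no zero on $\sigma$. Let $q_\sigma$ be
the square of the product. Then $q_\sigma>0$ on $\sigma$, and
\[
p_j(w)=q_\sigma(w)^j\phi_j(w/|w|)
\]
is a homogeneous polynomial map of degree $j\deg q_\sigma$.

Cauchy's estimates give $\sup_\sigma\|p_j\|\le C^j$ for some $C$. On the
unit polydisc of $\C^\sigma$, a homogeneous polynomial $p$ of degree $d$
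is bounded by $c^d\sup_\sigma|p|$, where $c$ depends only on
$\dim\sigma$. To see this, pass from $\sigma$ to the unit cube by
homogeneity, and then apply Bernstein's bound for the growth of a
polynomial outside an interval in each variable. Consequently
$\|p_j\|\le C_1^j$ on the polydisc, for some $C_1$.

Let $r_\sigma:\R^\ell\to\R^\sigma$ be the linear map which fixes the
vertices of $\sigma$ and sends the other vertices of $\Delta$ to one
vertex of $\sigma$. For small $\varepsilon>0$ put
\[
\lambda(w)=\varepsilon|w|\prod_\sigma q_\sigma(r_\sigma w).
\]
Then $0<\lambda<\frac12$ on $\Delta$. On $\R^\sigma$ we have
$\lambda=q_\sigma\mu_\sigma$, where $\mu_\sigma$ is a polynomial with
$\mu_\sigma(0)=0$. Near $0$ in the cone over $\sigma$, therefore,
\[
\psi(w)=x+\sum_{j\ge1}\mu_\sigma(w)^jp_j(w).
\]
This series converges uniformly on a complex neighborhood of $0$. At the
other points of the cone, $\psi$ is a composition of analytic maps. So
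$\psi$ is analytic on the cone over $\sigma$. It is semialgebraic there,
hence Nash.
\end{proof}

\subsection{Admissible simplices}
We now produce simplices to which Lemma \ref{beating} applies. Let $L$ be
a complex with a full subcomplex $L_0$. For $\sigma\in L$ the set
$\sigma_0=\sigma\cap|L_0|$ is a face of $\sigma$, possibly empty.

\begin{definition}
A Nash map on $\sigma$ is \emph{admissible} if the map and its partial
derivatives of all orders, in all directions of $\sigma$, restrict to
regular maps on $\sigma_0$.
\end{definition}

Admissibility is preserved by sums, products and restriction to faces. It
is also preserved by composition with a simplicial map $\sigma'\to\sigma$
which sends $\sigma'_0$ into $\sigma_0$ or to a point.

Let $b_\sigma$ be the product of the barycentric coordinates of the
vertices of $\sigma$. If $g$ is admissible and vanishes on
$\partial\sigma$, then the Nash map $g/b_\sigma$ is admissible. To check
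this, assume $\sigma_0\ne\emptyset$. Use affine coordinates $(y,w)$, where
$w$ consists of the barycentric coordinates of the vertices outside
$\sigma_0$. Admissibility means that the Taylor series in $w$ lies in
$\R(y)[[w]]$, and in that ring $b_\sigma$ is a unit times a monomial.

\begin{lem}\label{extension}
There is a linear operator $T$ which extends functions on
$\partial\sigma$, smooth on each face, to smooth functions on $\sigma$. It
is continuous for the $C^\infty$ topologies. If $g$ is admissible on each
face, then $Tg$ is admissible.
\end{lem}

\begin{proof}
List the proper faces $\tau_1,\tau_2,\dots$ in order of increasing
dimension. Let $r_i:\sigma\to\tau_i$ be a simplicial retraction which
sends all vertices outside $\tau_i$ to a single vertex, chosen in $L_0$ if
$\tau_i$ has such a vertex. Put $G_0=0$. If $G_{i-1}=g$ on
$\tau_1,\dots,\tau_{i-1}$, then $g-G_{i-1}=b_{\tau_i}k_i$ on $\tau_i$ with
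$k_i$ smooth. Put
\[
G_i=G_{i-1}+b_{\tau_i}\cdot(k_i\circ r_i).
\]
The function $b_{\tau_i}$ vanishes on all earlier faces, so $G_i=g$ on
$\tau_1,\dots,\tau_i$. Each step is linear and continuous, and preserves
admissibility by the observations above. Let $Tg$ be the last $G_i$.
\end{proof}

\begin{rem}[\textbf{Ambient extension}]\label{ambient}
Let $(K,f)$ be a Nash triangulation, and realize $K$ as a subcomplex of a
full-dimensional simplex. The same recursion, run over the simplices of
$K$, extends $f$ to a Nash map on that simplex. So $f$ is of class
$C^\omega$ on a neighborhood of $|K|$, as the convention of \cite{OS}
requires.
\end{rem}

\begin{lem}\label{admissible}
Under {\rm(A)} and {\rm(B)}, there are a complex $L$ and a continuous map
$f:|L|\to V$ with the following properties. The map $\kappa\circ f$ is a
triangulation of $N$ in which each $N_i$, $0\le i\le r$, is the image of a
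subcomplex $L_i$. The subcomplex $L_0$ is full, and $f$ is admissible on
every simplex.
\end{lem}

\begin{proof}
Compose the triangulation of Lemma \ref{whitehead} with a smooth section
of $\kappa$ to get $g:|L|\to V$. For $\sigma\in L$ put
$I(\sigma)=\{i\ge1:\sigma\in L_i\}$, so that
$g(\sigma)\subset V_{I(\sigma)}$. After repeated barycentric subdivision
$L_0$ is full. By (A) and compactness we may also assume that, for each
$\sigma\in L_0$, the set $g(\sigma)$ lies in the domain of a regular
retraction $\rho_\sigma$ to $V_{I(\sigma)}$, as in Lemma
\ref{retraction}(2). For $\sigma\notin L_0$, let $\rho_\sigma$ be the
nearest point retraction onto $V_{I(\sigma)}$.

By induction on $\dim\sigma$ we construct, for all large $\nu$, admissible
maps $f^\nu:\sigma\to V_{I(\sigma)}$ which agree on common faces and
converge to $g|_\sigma$ in $C^\infty$. Suppose this has been done on
$\partial\sigma$, which is empty if $\sigma$ is a vertex. Write
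$g-T(g|_{\partial\sigma})=b_\sigma\xi$ with $\xi:\sigma\to\R^k$ smooth.
Choose polynomial maps $\xi^\nu$ converging to $\xi$ in $C^\infty$, and
put
\[
f^\nu=\rho_\sigma\circ
\bigl(T(f^\nu|_{\partial\sigma})+b_\sigma\xi^\nu\bigr).
\]
The inner map converges to $g$, so $f^\nu$ is defined for large $\nu$ and
converges to $g$. The boundary values already lie in $V_{I(\sigma)}$, so
they are unchanged.

If $\sigma\in L_0$, then $f^\nu$ is a composition of regular maps, hence
admissible. Otherwise $\sigma_0\subset\partial\sigma$, and the inner map
is admissible and sends $\sigma_0$ into $V_{I(\sigma)}$. The chain rule
and Lemma \ref{retraction}(1) then show that $f^\nu$ is admissible. This
completes the induction.

For large $\nu$, the map $\kappa\circ f^\nu$ is a Whitehead triangulation
of $N$, and its restriction to $L_i$ is one of $N_i$ for each $i\ge1$.
Take $f=f^\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{collapse}}
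Take $L$ and $f$ from Lemma \ref{admissible}, and identify $N$ with $|L|$.
Then $\bar\pi$ becomes $\pi\circ f$, which is admissible on every simplex.
Let $\theta:|L|\to[0,1]$ be the simplicial function equal to $0$ at the
vertices of $L_0$ and to $1$ at the others. Since $L_0$ is full,
$\theta^{-1}(0)=|L_0|$. Put
\[
P=\theta^{-1}(\tfrac12),\qquad Q=\theta^{-1}([\tfrac12,1]).
\]
The sets $\sigma\cap Q$ and their faces form a cell complex. Its
barycentric subdivision triangulates $Q$, with $P$ as a subcomplex.

Each $y\in P$ is the midpoint of a unique segment, contained in a simplex
of $L$, from a point $a(y)\in|L_0|$ to a point $b(y)\in\theta^{-1}(1)$.
The maps $a$ and $b$ are affine on the simplices of $P$. The map
\[
\gamma(y,u)=(1-u)a(y)+ub(y)
\]
is a homeomorphism from $P\times(0,\frac12]$ onto
$\theta^{-1}((0,\frac12])$. Since $\pi(V_0)$ is finite, $P$ is the
disjoint union of the subcomplexes $P_x=\{y:\bar\pi(a(y))=x\}$,
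$x\in\pi(V_0)$.

On $P_x\times[0,\frac12]$ consider $\phi=\bar\pi\circ\gamma$. On a simplex
of $P_x$ contained in $\sigma\in L$, we have
\[
\partial_u^j\phi(y,0)=
D^j(\bar\pi|_\sigma)(a(y))\bigl(b(y)-a(y),\dots,b(y)-a(y)\bigr).
\]
This is regular in $y$, because $a(y)\in\sigma_0$ and $\bar\pi|_\sigma$ is
admissible. Realize $P_x$ in a standard simplex and let $\lambda$ be given
by Lemma \ref{beating}. Now $\widehat N$ is the union of $Q$ and, for each
$x$, of the following two pieces:
\begin{itemize}
\item the cone $cP_x$, embedded by $w\mapsto\gamma(w/|w|,\lambda(w))$,
with its vertex going to the collapsed point;
\item the prism $P_x\times[0,1]$, embedded by
$(y,s)\mapsto\gamma\bigl(y,(1-s)\lambda(y)+s/2\bigr)$.
\end{itemize}
The first map is injective because $\lambda$ is positive and homogeneous
of positive degree. The prism meets the cone and $Q$ in its two ends, and
the identifications there are the identity of $P_x$. Triangulate the
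prisms without adding vertices. We obtain a triangulation $h$ of
$\widehat N$ in which the images of the $L_i$ are subcomplexes. On $Q$ and
on the prisms, $\bar\pi\circ h$ is simplexwise a composition of Nash maps.
On the cones it is simplexwise Nash by Lemma \ref{beating}. \qed

\subsection{Proof of Theorem \ref{main}(1)}
With Theorem \ref{klt} in view, we allow some quotient singularities. Let
$X$ be a complex projective $n$-fold with isolated singularities. Consider
a projective birational morphism $Y\to X$ which is an isomorphism over the
smooth locus, such that the preimage of $\Sing X$ is a divisor
$E=E_1\cup\dots\cup E_r$. We call it an \emph{orbifold resolution} if
every analytic germ of $Y$ has the following \emph{orbifold form}: it is
$(\C^n,0)/A$ for a finite diagonal group $A$, and the $E_i$ through the
point are the images of distinct coordinate hyperplanes $\{w_i=0\}$.

\begin{prop}\label{orbifold}
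If $X$ has an orbifold resolution in which all strata of $E$ are retract
rational, then $X$ has a Nash triangulation.
\end{prop}

\begin{proof}
Consider the quasi-projective variety
\[
\T=\operatorname{Spec}_Y\bigoplus_{a\in\Z^r}\OO_Y\Bigl(\sum a_iE_i\Bigr),
\]
with its action of $G=(\C^*)^r$. When $Y$ is smooth it is a principal
$G$-bundle over $Y$. The section $1$ of $\OO_Y(E_i)$ is a function $z_i$
on $\T$, which is multiplied by the $i$-th coordinate of $G$.

In a chart $\C^n/A$ we may assume that $A$ contains no reflection, after
dividing by the subgroup which the reflections generate. Put $w_i=1$ if
$E_i$ misses the chart. Over the chart we then have
\[
\T=(\C^n\times G)/A,\qquad z_i=w_it_i,
\]
where $A$ acts on the coordinate $t_i$ of $G$ by the inverse of the
character of $w_i$. This action is free. Indeed, an element acting
trivially on $G$ fixes points lying over $Y\setminus E$. There $Y$ is
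smooth, so stabilizers are generated by reflections and hence are trivial.
It follows that $\T$ is smooth, that $(z_1,\dots,z_r)$ is a submersion,
and that $G$ acts properly with finite stabilizers and quotient $Y$.

Put
\[
V=\{z_1,\dots,z_r\in\R\}\subset\T,\qquad V_i=V\cap\{z_i=0\},\qquad r_0=r,
\]
and let $\pi:V\to X$ be the natural regular map. The group
$H=(\R_{>0})^r$ acts freely and properly on $V$, and $N=V/H$ is compact.
The quotient map $\kappa$ is a principal bundle with contractible group,
so it has a smooth section. Thus (B) holds with $N_i=V_i/H$.

For $I\ne\emptyset$, let $\T_I\subset\T$ be given by $z_i=0$ for $i\in I$
and $z_j=1$ for $j\notin I$. The product $\T_I\times(\R^*)^{r-|I|}$ is
isomorphic to a dense Zariski open subset of $V_I$. The torus $(\C^*)^I$
acts on $\T_I$, and the quotient is a dense open subset of $E_I$. A torus
action has a rational section, so each component of $\T_I$ is birational
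to the product of a stratum and a torus. It is therefore retract rational
over $\C$, and hence also as a real variety. This proves (A).

Finally, $\{z_1,\dots,z_r>0\}/H$ maps bijectively onto
$Y\setminus E=X\setminus\Sing X$. It is open and closed in
$N\setminus N_0$. So its union with the collapsed points is a subcomplex
in the triangulation of Theorem \ref{collapse}. The map $\bar\pi$ takes
this compact subcomplex bijectively onto $X$.
\end{proof}

\subsection{Proof of Theorem \ref{klt}}
By Proposition \ref{orbifold} it suffices to find an orbifold resolution
with rational strata. We work with projective models $(Y,E)$ as above
whose strata are rational, and which have the orbifold form except at
finitely many \emph{bad points}. At a bad point we require
\[
(Y,E)\cong(Z,Z_0)/A.
\]
Here $A$ is a finite abelian group acting on a normal threefold germ $Z$,
the fibre $Z_0=\{t=0\}$ of an $A$-semi-invariant function $t$ is a Du Val
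singularity, and $Z\setminus Z_0$ is smooth. Note that wherever $Z_0$ is
smooth, so is $Z$, and linearizing the stabilizer gives the orbifold form.
We first construct one such model, and then remove its bad points by
lowering the Milnor number of $Z_0$.

\smallskip
\noindent(1) \emph{The first model.}
A klt point has a plt blow-up \cite[Lemma 1]{Xu}. This is a projective
birational morphism, an isomorphism away from the point, whose exceptional
set is a $\Q$-Cartier prime divisor $S$ such that $(Y,S)$ is purely log
terminal (plt) and $-(K_Y+S)$ is ample on $S$. Perform one at each
singular point of $X$. By adjunction $S$ is a log del Pezzo surface, so it
is rational.

At a point of $S$, take the abelian cover $Z$ associated with the finite
subgroup of the local class group generated by $K_Y$ and $S$. Let $Z_0$ be
the preimage of $S$. The cover is \'etale in codimension one, so
$(Z,Z_0)$ is plt \cite[5.20]{KM}, and $Z\setminus Z_0$ is smooth by purity
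of the branch locus. Both $K_Z$ and $Z_0$ are Cartier. Hence $Z_0$ is
normal, klt and Gorenstein \cite[5.50, 5.51]{KM}, that is, smooth or Du
Val. So this model has the required form.

\smallskip
\noindent(2) \emph{An equation at a bad point.}
Write $Z_0=(\C^2,0)/\Gamma$. The lifts of the elements of $A$ form a
finite group of automorphisms of $(\C^2,0)$, which we linearize. Then
$Z_0=\{g(x_1,x_2,x_3)=0\}$, where the $x_i$ and $g$ are
$A$-semi-invariant and homogeneous of positive weights $a_i$ and $d$.
Since $Z_0$ is Du Val, $a_1+a_2+a_3>d$, and $\C[x]/(\partial g)$ has a
basis of monomials $m_1,\dots,m_\mu$ of weights $d_j<d$.

Lift the $x_i$ to semi-invariant functions on $Z$. Then $Z$ is a
hypersurface with a semi-invariant equation $\Psi(x,t)$ such that
$\Psi(x,0)=g$. For $k=1,2,\dots$ in turn, write the coefficient of $t^k$
in $\Psi$ as $\sum\gamma_jm_j+\sum\xi_i(x)\partial_ig$, with
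$\gamma_j\in\C$. By averaging we may assume that $t^k\xi_i$ has the same
character as $x_i$. The equivariant substitution
$x_i\mapsto x_i-t^k\xi_i$ removes the second sum and leaves the earlier
coefficients unchanged. So for any $M$ we can arrange that
\[
\Psi=g+\sum_j\alpha_j(t)m_j+t^MR(x,t),
\]
where the $\alpha_j$ are polynomials of degree less than $M$ with
$\alpha_j(0)=0$.

If all $\alpha_j$ vanish, then $\C\{x,t\}/(\Psi,\partial\Psi)$ has
dimension at least $M-1$. This dimension is a finite invariant of $Z$,
because $Z$ is smooth off the origin. So some $\alpha_j$ is non-zero once
$M$ is large. Give $t$ the weight
\[
e=\max_{\alpha_j\ne0}\frac{d-d_j}{\operatorname{ord}\alpha_j}>0 .
\]
This number does not decrease with $M$, so we may assume $Me>d$. Rescale
all weights to be integers. The part of $\Psi$ of lowest weight has weight
$d$ and is
\[
\Psi_0=g+\sum_jc_jt^{k_j}m_j,\qquad k_j\ge1,\quad(c_1,\dots,c_\mu)\ne0.
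\]

\smallskip
\noindent(3) \emph{The weighted blow-up.}
Blow up the bad point with weights $(a_1,a_2,a_3,e)$. This is the blow-up
of an ideal cosupported at the point, so the new model is projective. Put
\[
\Phi(x,t,s)=s^{-d}\Psi(s^{a_1}x_1,s^{a_2}x_2,s^{a_3}x_3,s^et).
\]
Near the exceptional set, the new model is the quotient of
$\{\Phi=0,\ (x,t)\ne0\}$ by $A\times\C^*$, where $s$ has weight $-1$. The
stabilizers are finite abelian groups. The old divisor is $\{t=0\}$, and
the new one is $\{s=0\}$, on which $\Phi=\Psi_0$.

At a point with $s=t=0$ we have $x\ne0$, hence $dg\ne0$. There
$\{\Phi=0\}$ is smooth, and $s,t$ are part of a coordinate system. A slice
$\{x_i=\text{const}\ne0\}$ gives the orbifold form.

Where $t\ne0$ we use the slice $\{t=1\}$. It is smooth off $\{s=0\}$, and
its fibre $\{s=0\}$ is the surface $\{g+\sum c_jm_j=0\}$. This is a
non-central fibre of the miniversal deformation of $Z_0$. Its
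singularities are Du Val, and correspond to proper subdiagrams of the
Dynkin diagram of $Z_0$ \cite{Sl}. So the bad point is replaced by
finitely many bad points with smaller Milnor numbers.

There are two new strata. The curve $\{s=t=0\}$ is a quotient of the
projective line $(\C^2\setminus0)/\C^*$, so it is rational. The surface
$\{\Psi_0=0\}\subset\PP(a_1,a_2,a_3,e)$ has quotient singularities, and
its orbifold canonical class is $\OO(d-a_1-a_2-a_3-e)$, which is
anti-ample. It is thus a log del Pezzo surface, hence rational. The new
divisor is its quotient by $A$, which is rational by Castelnuovo's
theorem.

After finitely many such blow-ups no bad point remains. \qed

\section{Rational curves and holomorphic forms}

\subsection{Rational chains}
Let $f$ be an analytic map from a simplex $\sigma$ to a complex projective
set $Z$, and let $v\in\sigma$. In an affine chart, the complex coordinates
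of $f$ are convergent power series at $v$ which satisfy the equations of
$Z$. So $f$ extends to a holomorphic map $U\to Z$, where $U$ is a ball
about $v$ in the complex affine span of $\sigma$. We shrink such balls
whenever we apply resolution of singularities \cite{Hi}.

\begin{lem}\label{chain}
Let $\pi:Y\to Z$ be a projective resolution which is an isomorphism over a
dense Zariski open set $Z^\circ$. Consider all limits of sequences
$\pi^{-1}(f(a_k))$, where $a_k\in\sigma$, $a_k\to v$ and
$f(a_k)\in Z^\circ$. They lie in one closed, rationally chain connected
algebraic subset of $\pi^{-1}(f(v))$.
\end{lem}

\begin{proof}
We may assume that such a sequence exists. Then $f$ lifts to a meromorphic
map from $U$ to $Y$, which becomes holomorphic after finitely many
blow-ups $\widetilde U\to U$ with smooth centers. The fibre of
$\widetilde U$ over $v$ is projective and rationally chain connected.
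Indeed, each blow-up has projective spaces as fibres. A rational curve
lifts through it, either as a strict transform or as a section of a
projective bundle over $\PP^1$. By properness, the image of this fibre in
$Y$ contains all the limits.
\end{proof}

\begin{prop}\label{rcc}
Let $X$ be a complex projective variety, with arbitrary singularities,
which has an analytic triangulation. Then the connected components of the
fibres of any projective resolution $\pi:Y\to X$ are rationally chain
connected.
\end{prop}

\begin{proof}
Let $(K,f)$ be the triangulation, let $x\in X$ and put $v=f^{-1}(x)$.
Every point of $\pi^{-1}(x)$ is a limit of points $\pi^{-1}(f(a_k))$ with
$f(a_k)\in X^\circ$. Since $f$ is a homeomorphism, $a_k\to v$, and a
subsequence lies in one simplex. By Lemma \ref{chain}, $\pi^{-1}(x)$ is a
finite union of closed, rationally chain connected sets.
\end{proof}

\subsection{Proof of Theorem \ref{main}(2)}
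It remains to prove that \eqref{forms} is exact. We use mixed Hodge theory
\cite{De,PS}. Call a mixed Hodge structure \emph{small} if it has no
component of type $(0,q)$ with $q>0$. This property passes to
subquotients and extensions.

Fix $x\in\Sing X$ and put $E_x=\pi^{-1}(x)$. The space
$\Gr^W_qH^{p+q}(E)$ is the $p$-th cohomology of the complex
$\bigoplus_{|I|=\bullet+1}H^q(E_I)$, whose part of type $(q,0)$ is
\eqref{forms}. By Hodge symmetry, we must show that $H^k(E_x)$ is small
for all $k$. Let $(K,f)$ be an analytic triangulation, subdivided so that
$v=f^{-1}(x)$ is a vertex. Below, $\sigma$ and $\tau$ run over the
simplices of positive dimension containing $v$.

\smallskip
\noindent(1) \emph{Compatible modifications.}
Extend $f|_\sigma$ to $f_\sigma:U_\sigma\to X$, using balls of the same
small radius $\varepsilon$. Put
$U_\sigma^\circ=U_\sigma\setminus f_\sigma^{-1}(x)$. This set is dense in
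$U_\sigma$, and $f_\sigma$ lifts to $Y$ on it. By decreasing induction on
$\dim\sigma$ we choose a projective modification
$\beta_\sigma:\widetilde U_\sigma\to U_\sigma$ with
$\widetilde U_\sigma$ smooth, which is an isomorphism over
$U_\sigma^\circ$. We require the maps from $U_\sigma^\circ$ to $Y$ and to
all $\widetilde U_\tau$, $\tau\supsetneq\sigma$, to extend to
$\widetilde U_\sigma$. To achieve this, resolve the closure of the graph
of all these maps. The resulting diagram commutes, since it does so on
dense sets.

The reduced fibres $B_\sigma=\beta_\sigma^{-1}(v)$ are projective, and the
maps $B_\sigma\to B_\tau\to E_x$ are algebraic. Form the semi-simplicial
projective variety $B_\bullet\to E_x$ with terms
\[
B_p=\coprod_{\tau_0\subsetneq\dots\subsetneq\tau_p}B_{\tau_0}.
\]
Define $\widetilde U_\bullet$ in the same way.

\smallskip
\noindent(2) \emph{The cohomology of $B_\bullet$ is small.}
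As $\beta_\sigma$ is a projective modification of complex manifolds,
$R^k\beta_{\sigma*}\OO=0$ for $k>0$. The map
\[
H^k(B_\sigma,\C)=(R^k\beta_{\sigma*}\C)_v\longrightarrow
H^k(B_\sigma,\OO_{B_\sigma})
\]
factors through $(R^k\beta_{\sigma*}\OO)_v$, so it vanishes for $k>0$. For
any complex projective set $B$, the surjection
$H^k(B,\C)\to\Gr_F^0H^k(B,\C)$ factors through $H^k(B,\OO_B)$ \cite{DB}.
Hence $\Gr_F^0H^k(B_\sigma)=0$ for $k>0$, and all the $H^k(B_\sigma)$ are
small. The spectral sequence $H^q(B_p)\Rightarrow H^{p+q}(B_\bullet)$ is
one of mixed Hodge structures, so $H^k(B_\bullet)$ is small too.

\smallskip
\noindent(3) \emph{The kernel of $H^k(E_x)\to H^k(B_\bullet)$ is small.}
Let $a$ be in this kernel, and extend it to a neighborhood of $E_x$. By
properness of the $\beta_\sigma$, the group $H^k(B_\bullet)$ is the direct
limit of the groups $H^k(\widetilde U_\bullet)$ as $\varepsilon\to0$. So
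$a$ vanishes on $\widetilde U_\bullet$ for small $\varepsilon$.

Put $\sigma^*=(\sigma\cap U_\sigma)\setminus\{v\}$. Since $f$ is
injective, $\sigma^*\subset U_\sigma^\circ\subset\widetilde U_\sigma$.
These sets form a semi-simplicial subspace of $\widetilde U_\bullet$. Its
realization maps properly onto $\bigcup\sigma^*$. The fibre over a point
is the order complex of the simplices containing that point, which is a
cone. So this map is an isomorphism on cohomology, and $a$ vanishes on
$\bigcup\sigma^*$.

The map $\pi^{-1}\circ f$ identifies $\bigcup\sigma^*$ with
$Y'\setminus E_x$ for an open neighborhood $Y'$ of $E_x$. Therefore $a$
lies in the image of
\[
H^k(Y,Y\setminus E_x)\cong H_{2n-k}(E_x)(-n).
\]
Since $\dim E_x=n-1$, all Hodge types $(p,q)$ of this group have $p\ge1$.
The kernel is thus small. Together with (2), this shows that $H^k(E_x)$ is
small. \qed

\begin{proof}[Proof of Corollary \ref{low}]
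By Theorem \ref{main}(1), we need only show that the strata are rational
if $X$ has an analytic triangulation. By Theorem \ref{main}(2), a general
point of $E_i$ lies on a rational curve in $E$, and that curve is
contained in $E_i$. For $n=2$ this finishes the proof. For $n=3$, the
surface $E_i$ is uniruled, hence birationally ruled, hence rational by
hypothesis. Exactness of \eqref{forms} for $q=1$ now shows that the double
curves carry no holomorphic $1$-forms. So they are rational too.
\end{proof}

\begin{rem}[\textbf{Cones}]
The projective cone over a smooth complex projective variety $W$ is
resolved by one blow-up, with exceptional divisor $W$. It has a Nash
triangulation if $W$ is retract rational, for example a quadric, a flag
variety or a toric variety. It has no analytic triangulation unless $W$ is
rationally connected. For $\dim W\le2$ both conditions mean that $W$ is
rational.
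\end{rem}

\begin{rem}[\textbf{Rational chains do not suffice}]
Let $X=\{x_0q_1q_2+g=0\}\subset\PP^4$, where $q_1,q_2,g$ are general forms
in $x_1,\dots,x_4$ of degrees $2,2,5$. Blowing up its singular point gives
a threefold with local equation $q_1q_2+tg=0$, which has only nodes.
Blowing these up gives a resolution as in Theorem \ref{main}. The
components of $E$ are rational, and $E$ is rationally chain connected. But
the double curve $\{q_1=q_2=0\}$ is elliptic, so $X$ has no analytic
triangulation.
\end{rem}

\begin{rem}[\textbf{Cusps}]
For neat arithmetic groups, toroidal compactifications \cite{AMRT} give
examples in every dimension $n\ge2$. The Baily--Borel compactification of
a Hilbert modular variety has a Nash triangulation, since the exceptional
strata are toric. That of a non-compact ball quotient has no analytic
triangulation, since the exceptional divisors are abelian varieties.
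\end{rem}

\section{Semialgebraic surfaces}

We prove Theorem \ref{surface}, keeping its notation.

\subsection{Necessity}
Suppose that $X$ has an analytic triangulation, and let $x\in X$. Every
point of $X^*\cap\pi^{-1}(x)$ is a limit of points of
$\pi^{-1}(X\cap Z^\circ)$. As in Proposition \ref{rcc}, it follows that
$X^*\cap\pi^{-1}(x)$ lies in a finite union of closed, rationally chain
connected subsets of $\pi^{-1}(x)$. These have dimension at most one, so
they consist of finitely many rational curves and points. Hence every
visible curve has genus zero.

\subsection{Sufficiency}
Suppose that all visible curves have genus zero. This condition is
preserved when we blow up points of $Y$. We first cover $X$ by Nash
triangles, and then match their edges.

\smallskip
\noindent(1) Choose an algebraic subset $D\subset Z$ of dimension at most
one, defined over $\R$, such that $\pi$ is an isomorphism over
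$Z\setminus D$. Enlarge it so that $X^\circ=(X\cap Z)\setminus D$ is open
in $X$, and is open and closed in $(Z\setminus D)(\R)$. After further
blow-ups, $\pi^{-1}(D)$ is a normal crossing divisor whose irreducible
components over $\R$ are smooth. The set $X^*$ is the closure of a union
of connected components of its complement in $Y(\R)$. Hence a component of
the divisor which meets $X^*$ does so in an infinite set.

Let $V=N=Y(\R)$. Let $V_1,\dots,V_r$ be the non-empty real loci of the
components of the divisor, the first $r_0$ being the visible ones. These
$r_0$ curves are isomorphic to $\PP^1(\R)$, so Theorem \ref{collapse}
applies. The image of $X^*$ in $\widehat N$ is a subcomplex $K$, and we
obtain a simplexwise Nash map $g:|K|\to X$. It has finite fibres, because
every contracted curve meeting $X^*$ has been collapsed. It maps a
subcomplex of dimension at most one into $D$, and maps the complement of
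that subcomplex bijectively onto $X^\circ$.

The compact set $X\setminus X^\circ$ has dimension at most one. By
Puiseux's theorem it is a finite union of points and injective Nash arcs.
Add these to $K$ as disjoint vertices and edges. Now $g$ is onto, its
fibres are finite, and each point of an open triangle is alone in its
fibre.

\smallskip
\noindent(2) Let $G$ be the image of the $1$-skeleton of $K$. Make $G$
into a simplicial graph whose open edges are Nash manifolds. Include among
its vertices the images of the vertices of $K$ and the critical values of
$g$ on the edges. Subdivide the edges of $K$ at the preimages of the
vertices of $G$, and cone off the boundary of each triangle from its
barycenter. Each edge lying over $G$ now maps homeomorphically onto an
edge of $G$, by a Nash diffeomorphism on its interior. In particular, $g$
is injective on each new triangle.

Fix an edge $e$ of $G$. Let $\alpha_1,\dots,\alpha_k:[0,1]\to e$ be the
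parametrizations given by the edges over it, all with the same
orientation. Each $\alpha_i^{-1}\circ\alpha_1$ is Nash on $(0,1)$ and has
Puiseux expansions at the ends. Put $\chi(s)=s^M/(s^M+(1-s)^M)$. For $M$
sufficiently divisible, the increasing homeomorphisms
$\beta_i=\alpha_i^{-1}\circ\alpha_1\circ\chi$ are Nash on $[0,1]$.
Parametrize $e$ by $\alpha_1\circ\chi$.

Consider a new triangle whose apex is the barycenter $c$ and whose base is
the $i$-th edge over $e$. Let $p(s)$ be the affine parametrization of the
base with $g\circ p=\alpha_i$. Keep $g$ on the triangle of half the size
at $c$. Parametrize the image of the remaining trapezoid by the injective
Nash map
\[
[0,1]^2\ni(u,s)\longmapsto
g\Bigl(c+\tfrac{1+u}2\bigl(p((1-u)s+u\beta_i(s))-c\bigr)\Bigr).
\]
On the side $u=1$ this equals $\alpha_1\circ\chi$, independently of $i$.
On the other three sides it is $g$ composed with an affine map.

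We have divided $X$ into points and embedded Nash edges, triangles and
squares, which are glued along their faces by affine maps. The barycentric
subdivision of this cell complex is a Nash triangulation of $X$. \qed

\begin{thebibliography}{AMRT}
\small

\bibitem[AMRT]{AMRT} A.~Ash, D.~Mumford, M.~Rapoport and Y.-S.~Tai,
\textit{Smooth compactifications of locally symmetric varieties}, 2nd ed.,
Cambridge Univ. Press, 2010.

\bibitem[Ba]{Ba} J.~Banecki, Retract rational varieties are uniformly
retract rational, arXiv:2411.17892.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \textit{Real
algebraic geometry}, Springer, 1998.

\bibitem[CP]{CP} M.~Czapla and W.~Paw\l ucki, Strict $C^1$-triangulations
in o-minimal structures, Topol. Methods Nonlinear Anal. \textbf{52}
(2018), 739--747.

\bibitem[De]{De} P.~Deligne, Th\'eorie de Hodge III, Publ. Math. IH\'ES
\textbf{44} (1974), 5--77.

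\bibitem[DB]{DB} P.~Du Bois, Complexe de de Rham filtr\'e d'une
vari\'et\'e singuli\`ere, Bull. Soc. Math. France \textbf{109} (1981),
41--81.

\bibitem[FGP]{FGP} J.~F.~Fernando, R.~Ghiloni and W.~Paw\l ucki, Strict
$\mathcal C^\infty$-triangulation of subanalytic sets in low dimensions,
arXiv:2611.16672.

\bibitem[Hi]{Hi} H.~Hironaka, Resolution of singularities of an algebraic
variety over a field of characteristic zero I, II, Ann. of Math.
\textbf{79} (1964), 109--326.

\bibitem[IK]{IK} S.~Ishii and J.~Koll\'ar, The Nash problem on arc
families of singularities, Duke Math. J. \textbf{120} (2003), 601--620.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \textit{Birational geometry of
algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LR]{LR} M.~Lejeune-Jalabert and A.~J.~Reguera, Exceptional
divisors which are not uniruled belong to the image of the Nash map,
arXiv:0811.2421.

\bibitem[L]{L} S.~{\L}ojasiewicz, Triangulation of semi-analytic sets,
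Ann. Scuola Norm. Sup. Pisa \textbf{18} (1964), 449--474.

\bibitem[Mu]{Mu} J.~R.~Munkres, \textit{Elementary differential topology},
revised ed., Ann. of Math. Studies \textbf{54}, Princeton Univ. Press,
1966.

\bibitem[Ne]{Ne} W.~D.~Neumann, A calculus for plumbing applied to the
topology of complex surface singularities and degenerating complex curves,
Trans. Amer. Math. Soc. \textbf{268} (1981), 299--344.

\bibitem[OS]{OS} T.~Ohmoto and M.~Shiota, $C^1$-triangulations of
semialgebraic sets, J. Topol. \textbf{10} (2017), 765--775.

\bibitem[Pa]{Pa} W.~Paw\l ucki, Strict $\mathcal C^p$-triangulations -- a
new approach to desingularization, J. Eur. Math. Soc. \textbf{26} (2024),
3863--3909.

\bibitem[PS]{PS} C.~Peters and J.~Steenbrink, \textit{Mixed Hodge
structures}, Springer, 2008.

\bibitem[Ro]{Ro} G.~Rond, About Eisenstein's theorem, arXiv:2412.11738.

\bibitem[Sl]{Sl} P.~Slodowy, \textit{Simple singularities and simple
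algebraic groups}, Lecture Notes in Math. \textbf{815}, Springer, 1980.

\bibitem[Xu]{Xu} C.~Xu, Finiteness of algebraic fundamental groups,
Compos. Math. \textbf{150} (2014), 409--414.

\end{thebibliography}

\end{document}
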